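\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\frakL}{{\mathfrak L}}
\newcommand{\frakM}{{\mathfrak M}}
\newcommand{\frakS}{{\mathfrak S}}
\newcommand{\frakF}{{\mathfrak F}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calK}{{\mathcal K}}
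\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\To}{\longrightarrow}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dlog}{dlog}
\numberwithin{equation}{section}

\title{Brauer groups of double covers of ruled surfaces in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F22, 14G17, 14E20}

\begin{document}

\begin{abstract}
Creutz and Viray gave generators and relations for the $2$-torsion in the Brauer group of a double cover of a ruled surface, when the characteristic is not $2$ and the branch curve has simple singularities. We give a presentation for every double cover, in every characteristic. For separable covers, the $2$-torsion of the Jacobian of the branch curve is replaced by the kernel of a norm map between Picard groups of possibly nonreduced curves. The same construction presents the invariant Brauer classes on a cyclic cover of any degree, with arbitrary wild ramification. For purely inseparable covers of prime degree we present the whole Brauer group. As applications, we count the $2$-torsion classes on ordinary double planes and write down all Brauer classes on supersingular K3 surfaces in characteristic $2$.
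\end{abstract}
\maketitle

\section{Introduction}

\subsection{Outline of the main results}
Let $S\to W$ be a geometrically ruled surface over an algebraically closed field $k$ of characteristic $p\ge 0$, and put $K=\kk(W)$. Let $\phi\colon X\to S$ be a generically finite morphism from a smooth projective surface. When $p\neq 2$ and $X$ resolves a double cover whose branch curve is flat over $W$ with simple singularities, Creutz and Viray \cite[Theorem I]{CV} gave a finite presentation of $\Br X[2]$. Their generators are central simple algebras attached to functions on the branch curve, and their relations come from $\NS X$.

We remove the hypotheses on the characteristic and on the branch curve. In characteristic $2$ the statement has to change. A separable double cover then has a nonreduced discriminant curve, an inseparable one has no branch curve, and $\Br X[2]$ can be infinite. The finite group of generators will be replaced by a group built from finite groups and unipotent algebraic groups. Our first theorem treats separable double covers, together with all other cyclic covers.

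\begin{thmI}
Suppose that $\kk(X)/\kk(S)$ is cyclic of degree $n$, possibly divisible by $p$, with Galois group generated by $\sigma$. Let $\Delta\subset S$ be a modulus for the cover in the sense of \S\ref{subsec:moduli}; for $n=2$ one may take the discriminant curve. Let $L$ and $M$ be the coordinate rings of the generic fibers over $W$ of $\Delta$ and $\phi^*\Delta$, and let
\[
\frakL_X\subseteq L^\times/K^\times N_{M/L}(M^\times)
\]
be the subgroup defined in \S\ref{subsec:LX}. The algebras constructed in \S\ref{sec:functions} give an exact sequence
\[
\frac{\NS X}{n\NS X}\stackrel{\mu}{\To}\frakL_X\stackrel{\gamma}{\To}(\Br X)^\sigma\To 0\,.
\]
If $n=2$, then $(\Br X)^\sigma=\Br X[2]$.
\end{thmI}

Up to finite groups, $\frakL_X$ is generated by the units on $\Delta$ and by functions indexed by the kernel of a norm homomorphism $\Pic(\phi^*\Delta)\to\Pic\Delta$. It is finite when $n$ is invertible in $k$ (Proposition~\ref{prop:filtration}). The algebras are explicit. For example, let $p=2$ and let the generic fiber of $X\to W$ have a normal affine model $y^2+b(x)y=f(x)$, with no ramification over $x=\infty$. Then $L=K[x]/(b^2)$. If $\ell\in L^\times$ is represented by a separable polynomial $g$, then
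\[
\gamma(\ell)=\Cor\left[\frac{f(\theta)}{b(\theta)^2},\,x-\theta\right),
\]
where the corestriction is taken from $\kk(X)[\theta]/(g(\theta))$ to $\kk(X)$.

The remaining double covers are purely inseparable. For these the presentation requires no knowledge of $\NS X$.

\begin{thmII}
Suppose that $\kk(X)/\kk(S)$ is purely inseparable of degree $p$. Let $\frakL_X$ be the group of $k$-points of the unipotent algebraic group defined in \S\ref{sec:inseparable}. There is an exact sequence
\[
\frac{\NS S}{p\NS S}\To\frakL_X\stackrel{\gamma}{\To}\Br X\To 0\,,
\]
in which $\gamma$ assigns to each element a single cyclic algebra of degree $p$.
\end{thmII}

Both sequences are compatible with the Galois action when the data are defined over a subfield (Remark~\ref{rem:Galois}).

For a smooth separable double cover of $\PP^2$, with ramification divisor $R$ and with $H$ the class of a line, our results give an exact sequence
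\begin{equation}\label{eq:plane}
0\To\frac{\Pic X}{\Z H+2\Pic X}\To
\ker\left(\frac{\Pic R}{\Z H}\stackrel{N}{\To}\frac{\Pic \Delta}{\Z H}\right)\To\Br X[2]\To 0
\end{equation}
in every characteristic (Theorem~\ref{thm:plane}). If $p\ne2$, then $R\cong\Delta$ and $N$ is multiplication by $2$. If $p=2$, then $R$ is typically a cuspidal curve and $\Delta$ is a double curve. We use \eqref{eq:plane} to compute the dimension of $\Br X[2]$ in the ordinary case (Corollary~\ref{cor:dimension}). From Theorem II we deduce that the Brauer classes on a supersingular K3 surface $z^2=f(x,y)$ with $21$ nodes in characteristic $2$ are exactly the quaternion algebras $[xg/f_y,x)$, where $g$ is the sum of a cubic in $x,y$ and a scalar multiple of $z$ (Corollary~\ref{cor:Zariski}).

\subsection{Discussion}
The relation between $\Br X[2]$ and the Jacobian of the branch curve goes back to van Geemen \cite{vG}. The presentation in \cite{CV} rests on the study of hyperelliptic curves in \cite{CV2}. Ingalls, Obus, Ozman and Viray \cite{IOOV} described the invariant classes on smooth cyclic covers of $\PP^2$ of prime degree, and Skorobogatov \cite{Sko} treated double covers of more general varieties with smooth branch locus. In all of these papers the degree of the cover is invertible in $k$. For $p\neq 2$, the sequence \eqref{eq:plane} is found in \cite{CV} and \cite{IOOV}.

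Much is known about the structure of the $p$-torsion of the Brauer group through flat and crystalline cohomology \cite{Ill}. In particular, Artin \cite{Art} found that a supersingular K3 surface has an infinite, one-dimensional Brauer group. Our contribution is a presentation by algebras that are read off from the cover.

As in \cite{CV,IOOV,Sko}, we obtain classes on $X$ by pulling back ramified classes on $S$. In the wild case these classes have no residues along the branch curve. We subtract a cyclic algebra that is split by the cover, and so move the ramification to a divisor $D$ along which it is tame. The divisors that occur are those that are locally norms along $\Delta$, taken modulo global norms and ray equivalence (Theorem~\ref{thm:reciprocity}). This description is modeled on class field theory, and its proof uses the coniveau spectral sequence in the manner of Artin and Mumford \cite{AM}. No computation on exceptional curves is needed, because of a vanishing theorem of Artin, which we use in the form proved in \cite{CTOP}. The algebra is then recovered from $D$ by Faddeev's corestriction formula. Theorem II uses the differential crossed products of Jacobson and Hochschild \cite{Hoc}, which were extended to rings by Yuan \cite{Yuan}. The corresponding computation of divisor class groups by logarithmic derivatives is the subject of \cite{BL}.

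We note two limits of the results. For $n>2$, Theorem I describes the invariant classes and not all of $\Br X[n]$. Also, we work over an algebraic closure, whereas \cite{CV} uses a separable closure. This does not affect torsion of order prime to $p$, but we make no claim about $p$-torsion over imperfect fields.

\subsection{Outline}
In \S\ref{sec:notation} we fix notation and collect the consequences of purity that we need. In \S\ref{sec:reciprocity} we describe the invariant classes on a cyclic cover of an arbitrary surface in terms of divisors. The algebras and the group $\frakL_X$ are constructed in \S\ref{sec:functions}, and Theorem I is proved in \S\ref{sec:presentation}. Double planes are treated in \S\ref{sec:planes}. Theorem II is proved in \S\ref{sec:inseparable}, which depends only on \S\ref{sec:notation}.

\section{Notation and Background}\label{sec:notation}

\subsection{General notation}
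Cohomology is \'etale, and $\Br T=\HH^2(T,\G_m)$. We refer to \cite{CTS,GS} for standard facts on Brauer groups. Throughout, $\phi\colon X\to S$ is a generically finite morphism of smooth projective connected surfaces over $k$. The surface $S$ is assumed to be ruled only where we say so. We put $F=\kk(S)$ and $E=\kk(X)$, and we let $Y$ be the normalization of $S$ in $E$.

If $T$ is a regular integral scheme and $t\in T$, then $\kk(T)_t$ is the fraction field of the henselian local ring $\OO^h_{T,t}$. For $t\in S$ we put $E_t=E\otimes_FF_t$. The letter $v$ denotes a point of codimension one, or the corresponding prime divisor, and $\pi_v$ is a uniformizer at $v$. The letter $s$ denotes a closed point, and
\[
S_{(s)}=\Spec\OO^h_{S,s}\,,\qquad X_{(s)}=X\times_SS_{(s)}\,.
\]

An effective divisor $\Gamma$ on a surface is regarded as a scheme, possibly nonreduced. We write $\kk(\Gamma)$ for its total ring of fractions and $\Div\Gamma$ for its group of \emph{Cartier} divisors. This group is generated by effective divisors. It is the direct sum of the subgroups supported at single points, and these subgroups do not change under henselization or completion.

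\subsection{Purity}
Let $T$ be a smooth projective surface, or one of the schemes $S_{(s)}$, or $\PP^1_A$ where $A$ is the henselian local ring of a smooth curve at a closed point. The residue field at a point $v\in T^{(1)}$ has transcendence degree one over $k$, so $\Br\OO^h_{T,v}=0$ by Tsen's theorem. In dimension two, purity holds for torsion of any order, by the theorem of Auslander and Goldman (see \cite[Thm.~6.1]{Gro}). Together with excision it gives an exact sequence
\begin{equation}\label{eq:purity}
0\To\Br T\To\Br\kk(T)\stackrel{\loc}{\To}\bigoplus_{v\in T^{(1)}}\Br\kk(T)_v\,.
\end{equation}
We use $\loc$ in place of the residue map. Since $\Br S_{(s)}=0$, the map $\loc$ is injective on $\Br F_s$.

We also need the following theorem \cite[\S1]{CTOP}: the fraction field of an excellent henselian local domain of dimension two, with separably closed residue field of any characteristic, has trivial unramified Brauer group. Each component of $X_{(s)}$ is a regular proper model of a henselian local ring of $Y$. Hence $\Br X_{(s)}=0$.

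\begin{lemma}\label{lem:criterion}
A class in $\Br E$ lies in $\Br X$ if and only if it vanishes in $\Br E_v$ for all $v\in S^{(1)}$ and in $\Br E_s$ for all closed points $s\in S$.
\end{lemma}
\begin{proof}
The algebra $E_v$ is the product of the henselizations of $E$ at the prime divisors of $X$ dominating $v$. So the conditions are necessary, by \eqref{eq:purity} and the vanishing of $\Br X_{(s)}$. Every other prime divisor of $X$ is contracted to some point $s$, and the map from $E$ to its henselization at this divisor factors through $E_s$. So they are sufficient, by \eqref{eq:purity}.
\end{proof}

A family $(\rho_v)\in\bigoplus_v\Br\kk(T)_v$ can be pulled back to a henselization of $T$, by giving each prime divisor above $v$ the image of $\rho_v$. This operation commutes with $\loc$. Call the family \defi{coherent} if, for every closed point $s\in T$, its pullback to $\Spec\OO^h_{T,s}$ lies in $\loc(\Br\kk(T)_s)$.

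\begin{lemma}\label{lem:gluing}
There is a homomorphism $o$ from the group of coherent families to $\HH^3(T,\G_m)$ whose kernel is $\loc(\Br\kk(T))$.
\end{lemma}
\begin{proof}
In the coniveau spectral sequence $E_1^{ij}=\bigoplus_{t\in T^{(i)}}\HH^{i+j}_t(T,\G_m)$, the row $j=2$ is
\[
\Br\kk(T)\To\bigoplus_v\HH^3_v(T,\G_m)\To\bigoplus_s\HH^4_s(T,\G_m)\,.
\]
As $\Br\OO^h_{T,v}=0$, the group $\Br\kk(T)_v$ embeds in $\HH^3_v$, and the first arrow is $\loc$. The row is functorial for $\Spec\OO^h_{T,s}\to T$, and this morphism induces an isomorphism on $\HH^4_s$. So a coherent family is a cycle and has a class in $E_2^{1,2}$. Since $\dim T=2$, we have $E_2^{1,2}=E_\infty^{1,2}$. Finally, $\HH^3_s$ is the Brauer group of the punctured spectrum of $\OO^h_{T,s}$, which vanishes by purity. Hence $E_\infty^{2,1}=0$ and $E_\infty^{1,2}\subseteq\HH^3(T,\G_m)$.
\end{proof}

\subsection{The projective line}

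\begin{lemma}\label{lem:H3}
If $A$ is the henselian local ring of a smooth curve over $k$ at a closed point, then $\HH^3(\PP^1_A,\G_m)=0$.
\end{lemma}
\begin{proof}
The group is torsion because $T=\PP^1_A$ is regular. For a prime $l\ne p$, its $l$-torsion is a quotient of $\HH^3(T,\mu_l)$, which vanishes by proper base change. If $p>0$, its $p$-torsion is a quotient of $\HH^2(T,\G_m/p)$. Consider the exact sequence of \'etale sheaves
\[
0\To\G_m/p\stackrel{\dlog}{\To}Z^1\stackrel{1-C}{\To}\Omega^1_{T/k}\To0\,,
\]
where $Z^1$ is the sheaf of closed forms and $C$ is the Cartier operator. The sheaf $Z^1$ is a coherent module over $\OO_T^p$, so $\HH^2(T,Z^1)=0$. The $A$-module $\HH^1(T,\Omega^1_{T/k})$ is generated by the \v Cech cocycle $dx/x$, and $(1-C)(a^pdx/x)=(a^p-a)dx/x$ for $a\in A$. The map $a\mapsto a^p-a$ is surjective on $A$. Therefore $\HH^2(T,\G_m/p)=0$.
\end{proof}

For a character $\psi\in\HH^1(-,\Z/n)$ and a function $g$, we write $(\psi,g)$ for the class of the associated cyclic algebra. This makes sense whether or not $p$ divides $n$.

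\begin{lemma}\label{lem:rigidity}
Let $K'$ be a field of transcendence degree one over $k$ and let $\beta\in\Br K'(x)$. Suppose that $\loc_v\beta=0$ at every closed point $v$ of $\A^1_{K'}$, and that $\loc_\infty\beta=(\psi,x)$ with $\psi\in\HH^1(K',\Z/n)$. Then $\beta=0$ and $\psi=0$.
\end{lemma}
\begin{proof}
The class $\beta$ lies in $\Br\A^1_{K'}$. Over a separable closure of $K'$ it extends to $\PP^1$, and so vanishes. The affine line has only constant units and has trivial Picard group. Hence the Hochschild--Serre spectral sequence shows that $\beta$ comes from $\Br K'=0$. It follows that the uniformizer $1/x$ is a norm from the unramified extension of $K'(x)_\infty$ defined by $\psi$. This forces $\psi=0$.
\end{proof}

In particular, ruled surfaces and $\PP^2$ have trivial Brauer group.

\section{Local norms and reciprocity}\label{sec:reciprocity}

In \S\S\ref{sec:reciprocity}--\ref{sec:planes} the extension $E/F$ is cyclic of degree $n$, with generator $\sigma$ and corresponding character $\chi\in\HH^1(F,\Z/n)$. We write $N$ for the norm. The subgroup $\Br X\subseteq\Br E$ is a birational invariant, so it is stable under $\sigma$. For any field $F_1\supseteq F$, the map $g\mapsto(\chi,g)$ gives an isomorphism
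\begin{equation}\label{eq:relative}
F_1^\times/N(E\otimes_FF_1)^\times\stackrel{\sim}{\To}\ker\big(\Br F_1\to\Br(E\otimes_FF_1)\big)\,.
\end{equation}

\subsection{Moduli}\label{subsec:moduli}
\begin{defn}
A \defi{modulus} is an effective divisor $\Delta=\sum m_vv$ on $S$ with the following two properties. First, $Y\to S$ is \'etale outside $\Delta$. Second, for each component $v$ of $\Delta$ and each unramified algebraic extension $F_1$ of $F_v$, with maximal ideal $\mm$, every element of $1+\mm^{m_v}$ is a norm from $E\otimes_FF_1$.
\end{defn}

When $n=2$, we have $\OO_Y=\OO_S[y]$ locally on $S$. The element $\delta=y-\sigma y$ defines the \defi{ramification divisor} on $Y$, and $\delta^2\in\OO_S$ defines the \defi{discriminant curve} on $S$.

\begin{lemma}\label{lem:modulus}
A modulus exists, and it may be taken to be reduced if $n$ is invertible in $k$. If $n=2$, the discriminant curve is a modulus. In that case every element of $1+\mm^{m_v}$ is the norm of an element congruent to $1$ modulo $\delta$.
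\end{lemma}
\begin{proof}
Let $v$ be a component of the branch locus, and let $A$ be the valuation ring of $F_1$. Choose $z\in E$, integral over $\OO_{S,v}$, with nonzero trace $t$. If $n$ is invertible, take $z=1$. For $a\in A$ we have $N(1+taz)=1+t^2(a+a^2q(a))$, where $q$ is a polynomial over $A$. By Hensel's lemma every element of $1+t^2\mm$ is a norm. This proves the first statement.

Let $n=2$. If $p\ne2$, every element of $1+\mm$ has a square root in $1+\mm$, and the claim follows. If $p=2$, write $y^2+by=f$, so that $\delta=b\in\mm$. Then
\[
N\big(1+b(a_0+a_1y)\big)=1+b^2(a_1+a_0^2+ba_0a_1+fa_1^2)\,.
\]
We must show that the last bracket takes any given value $r\in A$. Modulo $\mm$ the equation becomes $a_1+a_0^2+fa_1^2=r$, whose projective closure is a smooth conic. By Tsen's theorem this conic is a projective line, so it has an affine rational point. The point lifts to $A$ because the derivative with respect to $a_1$ is a unit.
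\end{proof}

Fix a modulus $\Delta$ and put $\Delta_X=\phi^*\Delta$. Let $T$ be $S$ or $S_{(s)}$, and put $X_T=X\times_ST$. We write $I(T)$ for the group of divisors on $T$ having no component over $\Delta$, and similarly $I(X_T)$ for those on $X_T$ having no component over $\Delta_X$. These restrict to Cartier divisors on $\Delta$ and on $\Delta_X$. For $g\in\kk(T)^\times$, the notation $g\equiv1$ means that $g\in1+\mm^{m_v}$ at each prime divisor of $T$ above a component $v$ of $\Delta$. We put
\[
P(T)=\{\divv(g):g\equiv1\}\subseteq I(T)\,.
\]

\subsection{The norm of a Cartier divisor}
The morphism $\Delta_X\to\Delta$ may contract components. It nevertheless has a norm map.

\begin{lemma}\label{lem:norm}
There is a homomorphism $N\colon\Div\Delta_X\to\Div\Delta$ sending an effective divisor $z$ to the divisor defined by the zeroth Fitting ideal of the $\OO_\Delta$-module $\phi_*\OO_z$. It satisfies
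\begin{equation}\label{eq:pushforward}
N(Z|_{\Delta_X})=(\phi_*Z)|_\Delta\qquad\text{for all }Z\in I(X_T)\,.
\end{equation}
Every element of $\Div\Delta_X$ supported over $s$ is the restriction of an element of $I(X_{(s)})$.
\end{lemma}
\begin{proof}
We may work over $S_{(s)}$ with $s\in\Delta$. An effective divisor $Z\in I(X_{(s)})$ contains no curve of $\phi^{-1}(s)$, so it is finite over $S_{(s)}$. Since the base is henselian, each component of $Z$ has only one closed point. Now let $z$ be an effective divisor on $\Delta_X$ supported at one point $\xi$ above $s$. Lift its equation to $h\in\OO_{X,\xi}$, and let $Z$ be the part of the divisor of $h$ on $X_{(s)}$ that passes through $\xi$. Then $Z|_{\Delta_X}=z$. This proves the last assertion, with $Z$ effective when $z$ is.

For effective $Z$, the module $\phi_*\OO_Z$ is Cohen--Macaulay of dimension one over the regular ring $\OO^h_{S,s}$. It is therefore the cokernel of a square matrix, and the determinant of this matrix has divisor $\phi_*Z$. Restricted to $\Delta$, the matrix presents $\phi_*\OO_z$, where $z=Z|_{\Delta_X}$. So the Fitting ideal defines the Cartier divisor $(\phi_*Z)|_\Delta$. This proves \eqref{eq:pushforward} for effective divisors and shows that $N$ is additive on them. The lemma follows.
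\end{proof}

We define
\[
\calN=N(\Div\Delta_X)\subseteq\Div\Delta\,,\qquad I^{\calN}=\{D\in I(S):D|_\Delta\in\calN\}\,.
\]
Membership in $\calN$ is checked at each point of $\Delta$ separately. For example, if $n=2\ne p$ and $\Delta$ is a smooth branch curve, then $\calN=2\Div\Delta$.

\subsection{The reciprocity sequence}
If $v\in T^{(1)}$ does not lie over $\Delta$, then $\chi$ is unramified at $v$ and specializes to a character $\chi_v$ of the residue field. Units at $v$ are local norms, since $\Br\OO^h_{T,v}=0$. So for $F_1=\kk(T)_v$, the group in \eqref{eq:relative} is generated by $(\chi,\pi_v)$, and its order is the order $f_v$ of $\chi_v$. For $D=\sum d_vv\in I(T)$, define
\[
\rho(D)=\big(d_v(\chi,\pi_v)\big)_v\in\bigoplus_{v\in T^{(1)}}\Br\kk(T)_v\,.
\]
The formation of $\rho(D)$ commutes with pullback from $S$ to $S_{(s)}$. A prime divisor above $v$ has pushforward $f_vv$. Using also the definition of a modulus, we get
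\begin{equation}\label{eq:rho}
\ker\rho=\phi_*I(X_T)\,,\qquad \loc(\chi,g)=\rho(\divv(g))\quad\text{if }g\equiv1\,.
\end{equation}

\begin{thm}\label{thm:reciprocity}
Let $S$ be any smooth projective surface. Every $\alpha\in(\Br X)^\sigma$ is the image of a class $\beta\in\Br F$ such that $\loc\beta=\rho(D)$ for some $D\in I^\calN$. The assignment $\alpha\mapsto D$ gives an exact sequence
\[
0\To\frac{(\Br X)^\sigma}{\phi^*\Br S}\To\frac{I^\calN}{P(S)+\phi_*I(X)}\stackrel{o\circ\rho}{\To}\HH^3(S,\G_m)\,.
\]
\end{thm}

\begin{lemma}\label{lem:localnorm}
Let $D\in I(T)$. Then $\rho(D)=\loc(\chi,g)$ for some $g\in\kk(T)^\times$ if and only if $D\in P(T)+\phi_*I(X_T)$. For $T=S_{(s)}$ this holds if and only if $D|_\Delta\in\calN$. In particular, $\rho(D)$ is coherent for all $D\in I^\calN$.
\end{lemma}
\begin{proof}
Suppose $\rho(D)=\loc(\chi,g)$. Then $g$ is a local norm at each prime divisor over $\Delta$. By weak approximation we may divide $g$ by a norm so that $g\equiv1$. Now \eqref{eq:rho} gives $D-\divv(g)\in\phi_*I(X_T)$. The converse also follows from \eqref{eq:rho}.

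Let $T=S_{(s)}$. If $s\notin\Delta$, then $P(T)=I(T)$ and there is nothing to prove, so let $s\in\Delta$. Elements of $P(T)+\phi_*I(X_T)$ restrict into $\calN$ by \eqref{eq:pushforward}. Conversely, if $D|_\Delta\in\calN$, then Lemma~\ref{lem:norm} gives $Z\in I(X_T)$ with $(D-\phi_*Z)|_\Delta=0$. Write $D-\phi_*Z=\divv(g)$. The restriction of $g$ to $\Delta$ is a unit of $\OO^h_{\Delta,s}$. Dividing $g$ by a lift of this unit, we obtain $g\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reciprocity}]
We have $\HH^3(\langle\sigma\rangle,E^\times)\cong\HH^1(\langle\sigma\rangle,E^\times)=0$, so $\Br F\to(\Br E)^\sigma$ is surjective. Let $\beta$ lift $\alpha$. By Lemma~\ref{lem:criterion} and \eqref{eq:relative}, the image of $\beta$ in $\Br F_t$ has the form $(\chi,g_t)$ for every point $t\in S$ of positive codimension. Choose $g\in F^\times$ with $g/g_v\in1+\mm^{m_v}$ for each component $v$ of $\Delta$, and replace $\beta$ by $\beta-(\chi,g)$. Then $\loc\beta=\rho(D)$ for some $D\in I(S)$. Lemma~\ref{lem:localnorm}, applied at each closed point, shows that $D\in I^\calN$.

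Two lifts of $\alpha$ differ by a class $(\chi,g)$. So Lemma~\ref{lem:localnorm} for $T=S$ shows that $D$ is well defined modulo $P(S)+\phi_*I(X)$. With \eqref{eq:purity}, it also shows that the class of $D$ is zero exactly when $\alpha$ has a lift in $\Br S$.

By Lemma~\ref{lem:gluing}, the map $o\circ\rho$ is defined on the middle group and the sequence is a complex. Suppose that $D\in I^\calN$ and $o(\rho(D))=0$. Then $\rho(D)=\loc\beta$ for some $\beta\in\Br F$, and this class is split by every $E_v$. At a closed point $s$, Lemma~\ref{lem:localnorm} and the injectivity of $\loc$ on $\Br F_s$ show that $\beta=(\chi,g_s)$ over $F_s$. So $\beta$ is split by $E_s$. By Lemma~\ref{lem:criterion}, its image in $\Br E$ lies in $(\Br X)^\sigma$.
\end{proof}

\section{Functions on the branch curve}\label{sec:functions}

In this section and the next, $S\to W$ is geometrically ruled. Write $F=K(x)$, choosing $x$ so that the section $\frakS$ given by $x=\infty$ is not contained in $\Delta$. Put $\chi_\infty=\chi_\frakS\in\HH^1(K,\Z/n)$. Fix a fiber $\frakF$ not contained in $\Delta$.

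\subsection{The algebra attached to a divisor}
Let $v\ne\frakS$ be a horizontal prime divisor not contained in $\Delta$. It corresponds to a monic irreducible polynomial $g_v\in K[x]$, with residue field $\kk(v)=K(\theta)$. Let $q$ be the inseparable degree of $K(\theta)/K$, so that $K^v=K(\theta^q)$ is the maximal separable subextension. We regard $\chi_v$ as an element of $\HH^1(K^v,\Z/n)=\HH^1(K(\theta),\Z/n)$, and define
\begin{align*}
\beta(v)&=\Cor_{K^v(x)/K(x)}(\chi_v,\,x^q-\theta^q)\in\Br F\,,\\
\nu(v)&=q\Cor_{K^v/K}(\chi_v)\in\HH^1(K,\Z/n)\,.
\end{align*}
Put $\beta(\frakS)=0$ and $\nu(\frakS)=\chi_\infty$, and let $\beta$ and $\nu$ vanish on vertical divisors. By linearity, $\beta(D)$ and $\nu(D)$ are defined for every divisor $D$ with no horizontal component in $\Delta$. Since $f_v\chi_v=0$, both vanish on $\phi_*I(X)$.

\begin{lemma}\label{lem:horizontal}
For such a divisor $D=\sum d_vv$, we have $\loc_v\beta(D)=d_v(\chi,\pi_v)$ at every horizontal $v\neq\frakS$, and $\loc_\frakS\beta(D)=d_\frakS(\chi,\pi_\frakS)+(\nu(D),x)$.
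\end{lemma}
\begin{proof}
For $D=\frakS$ this holds because $1/x$ is a uniformizer at $\frakS$ and $\chi=\chi_\infty$ over $F_\frakS$. Let $D=v$ be as above. The localization of a corestriction is the sum of the corestrictions of the localizations. The class $(\chi_v,x^q-\theta^q)$ has trivial localization at every closed point of $\A^1_{K^v}$ other than the zero of $x^q-\theta^q$. That point lies over $v$ and has the same residue field, so the henselization there is $F_v$. Over $F_v$, the function $x^q-\theta^q$ is a uniformizer and the unramified characters $\chi$ and $\chi_v$ agree. This gives the first formula. At infinity, $x^q-\theta^q$ is $x^q$ times a unit, and the second formula follows from the projection formula.
\end{proof}

The formula for $\beta(D)$ ignores vertical divisors. The next proposition shows that it is nevertheless correct along them, including the wildly ramified ones.

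\begin{prop}\label{prop:vertical}
Let $D\in I^\calN$.
\begin{enumerate}
\item The character $\nu(D)$ lies in $\HH^1(W,\Z/n)$.
\item The families $\loc\beta(D)$ and $\rho(D)$ agree at every $v\ne\frakS$.
\item If $\nu(D)\in\langle\chi_\infty\rangle$, then the image of $\beta(D)$ in $\Br E$ lies in $\Br X$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $w\in W$ be a closed point, let $A=\OO^h_{W,w}$ and let $T=S\times_W\Spec A\cong\PP^1_A$. The pullback of $\rho(D)$ to $T$ is coherent. By Lemmas~\ref{lem:gluing} and~\ref{lem:H3}, it equals $\loc\beta_w$ for some $\beta_w\in\Br K_w(x)$. By Lemma~\ref{lem:horizontal}, we may apply Lemma~\ref{lem:rigidity} to $\beta(D)-\beta_w$ over $K_w$. We find that $\nu(D)$ vanishes over $K_w$ and that $\beta(D)=\beta_w$ over $K_w(x)$. Letting $w$ vary proves (1) and (2).

It also shows that $\loc\beta(D)$ and $\rho(D)$ agree on every $S_{(s)}$. By Lemma~\ref{lem:localnorm} and the injectivity of $\loc$ on $\Br F_s$, the class $\beta(D)$ is split by $E_s$. It is split by $E_v$ for $v\ne\frakS$ by (2). If $\nu(D)\in\langle\chi_\infty\rangle$, it is split by $E_\frakS$ by Lemma~\ref{lem:horizontal}. Now (3) follows from Lemma~\ref{lem:criterion}.
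\end{proof}

\subsection{The group $\frakL_X$}\label{subsec:LX}
Let $L$ and $M$ be the coordinate rings of the generic fibers of $\Delta$ and $\Delta_X$ over $W$. Thus $L$ is a quotient of $K[x]$, and $M$ is free of rank $n$ over $L$. Put
\[
\frakL=L^\times/K^\times N(M^\times)\,.
\]
This group is killed by $n$. For $\ell\in L^\times$, choose a lift $g\in K(x)^\times$. Define $\gamma(\ell)$ to be the image of $\beta(\divv(g))$ in $\Br E$, and put $\nu(\ell)=\nu(\divv(g))$.

\begin{lemma}
These rules define homomorphisms $\gamma\colon\frakL\to(\Br E)^\sigma$ and $\nu\colon\frakL\to\HH^1(K,\Z/n)$.
\end{lemma}
\begin{proof}
Suppose that $g$ lifts $1$. Then $(\chi,g)$ has trivial localization at the horizontal components of $\Delta$. By Lemma~\ref{lem:horizontal}, we may apply Lemma~\ref{lem:rigidity} to $\beta(\divv(g))-(\chi,g)$. So $\nu(\divv(g))=0$, and $\beta(\divv(g))=(\chi,g)$ is split by $E$. Hence the choice of lift does not matter. An element of $K^\times$ has vertical divisor. An element of $N(M^\times)$ lifts to a norm from $E$, the horizontal part of whose divisor lies in $\phi_*I(X)$.
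\end{proof}

\begin{defn}
Let $\frakL_\calN$ be the image, under the projection $\kk(\Delta)^\times\to\frakL$, of
\[
\big\{\tilde\ell\in\kk(\Delta)^\times:\divv(\tilde\ell)\in\calN+\Z\,\frakS|_\Delta+\Z\,\frakF|_\Delta\big\}\,.
\]
We put $\frakL_X=\{\ell\in\frakL_\calN:\nu(\ell)\in\langle\chi_\infty\rangle\}$.
\end{defn}

To pass between functions and divisors, define $\lambda\colon I(S)\to\frakL$ by sending a horizontal prime divisor $v\ne\frakS$ to the class of $g_v$, and all other prime divisors to $1$. This map is surjective. It sends $\divv(g)$ to the class of $g$ whenever $\divv(g)\in I(S)$. For $D\in I(S)$ we have
\begin{equation}\label{eq:lambda}
\gamma(\lambda(D))=\beta(D)\ \text{ in }\Br E\,,\qquad\nu(\lambda(D))\equiv\nu(D)\bmod\langle\chi_\infty\rangle\,.
\end{equation}

\begin{lemma}\label{lem:lambda}
We have $\frakL_\calN=\lambda(I^\calN)$.
\end{lemma}
\begin{proof}
Lifting $\tilde\ell$ to a function $g$ on $S$, we see that $\frakL_\calN$ is the image under $\lambda$ of the divisors in $I^\calN$ of the form $\divv(g)+a\frakS+b\frakF$. Since $\Pic^0W$ is divisible, $\frakS$ and $\frakF$ generate $\Pic S/n\Pic S$. So every element of $I(S)$ has this form modulo $nI(S)$. The subgroup $nI(S)\subseteq\phi_*I(X)$ is contained in $I^\calN$ and is killed by $\lambda$.
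\end{proof}

\subsection{The filtration on $\frakL_\calN$}
The following is the counterpart of the filtration in \cite[\S4]{CV}.

\begin{prop}\label{prop:filtration}
The norm induces a homomorphism of Picard schemes $N\colon\Pic_{\Delta_X}\to\Pic_\Delta$. There is a filtration $G_2\subseteq G_1\subseteq\frakL_\calN$ such that:
\begin{enumerate}
\item $G_2$ is the image of $\HH^0(\Delta,\OO_\Delta)^\times$;
\item there is a surjection $\ker(N\colon\Pic\Delta_X\to\Pic\Delta)\to G_1/G_2$, sending the class of $z$ to a function with divisor $N(z)$;
\item $\frakL_\calN/G_1$ has order dividing $n^2$.
\end{enumerate}
The index of $\frakL_X$ in $\frakL_\calN$ divides the order of the finite group $\HH^1(W,\Z/n)$. Each of $G_2$ and $G_1/G_2$ has a subgroup of finite index that is a quotient of the group of points of a connected unipotent algebraic group. If $n$ is invertible in $k$, then $\frakL_X$ is finite.
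\end{prop}
\begin{proof}
Any $h\in\kk(\Delta_X)^\times$ lifts to a function on $X$ whose divisor lies in $I(X)$. By \eqref{eq:pushforward}, $N(\divv(h))$ is the divisor of the restriction to $\Delta$ of the norm of this lift. So $N$ is defined on Picard groups.

The morphism $\Delta_X\to\Delta$ is a Tor-independent base change of $\phi$, so it is proper and of finite Tor-dimension. The determinant of cohomology \cite{KM},
\[
\calM\longmapsto\det R\phi_*\calM\otimes(\det R\phi_*\OO_{\Delta_X})^{-1},
\]
is therefore defined in families and gives a morphism of the smooth schemes $\Pic_{\Delta_X}\to\Pic_\Delta$. The sequences $0\to\calM\to\calM(z)\to\OO_z\to0$, for effective $z$, show that this morphism equals $N$ on $k$-points. In particular it is a homomorphism.

Let $G_1$ be the image of $\{\tilde\ell:\divv(\tilde\ell)\in\calN\}$. A function on $\Delta$ is determined by its divisor up to a unit, and restrictions of norms are trivial in $\frakL$. This gives (2). The group $\frakL_\calN/G_1$ is a subquotient of $\Z^2$ killed by $n$, which gives (3). The statement on the index follows from Lemma~\ref{lem:lambda}, \eqref{eq:lambda} and Proposition~\ref{prop:vertical}(1).

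The source in (1) or (2) is the group of points of a smooth commutative group scheme $G$ with finitely generated component group. The image of $(G^0/nG^0)(k)$ has finite index in $G(k)/nG(k)$. The connected group $G^0/nG^0$ is killed by $n$, so it is unipotent, and it is trivial if $n$ is invertible.
\end{proof}

\section{The presentation of $(\Br X)^\sigma$}\label{sec:presentation}

For $Z\in I(X)$, put $\mu(Z)=\lambda(\phi_*Z)$. The divisor $\phi_*Z$ lies in $I^\calN$ and is killed by $\nu$, so $\mu(Z)\in\frakL_X$. If $Z=\divv(h)$, then $\mu(Z)$ is the class of $N(h)$, which is trivial. Since $I(X)$ surjects onto $\Pic X$, we obtain a homomorphism $\mu\colon\Pic X\to\frakL_X$. It factors through $\NS X/n\NS X$, because $\Pic^0X$ is divisible and $\frakL$ is killed by $n$. The next statement contains Theorem I.

\begin{thm}\label{thm:presentation}
The sequence
\[
\frac{\NS X}{n\NS X}\stackrel{\mu}{\To}\frakL_X\stackrel{\gamma}{\To}(\Br X)^\sigma\To0
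\]
is exact, and $\frakL_X$ is the full preimage of $\Br X$ under $\gamma\colon\frakL\to\Br E$. If $n=2$, then $(\Br X)^\sigma=\Br X[2]$.
\end{thm}

\begin{remark}\label{rem:Galois}
Suppose that $k$ is an algebraic closure of a field $k_\circ$ over which $\phi$, $\sigma$, $\Delta$, $x$ and the ruling are defined. By Lemma~\ref{lem:lambda}, the groups and maps in the theorem depend on no other choices. So the sequence is one of $\Aut(k/k_\circ)$-modules. The same holds for Theorem~\ref{thm:inseparable} when $\phi$ and the auxiliary divisor are defined over $k_\circ$.
\end{remark}

\begin{remark}
Let $n=2\ne p$, let $\Delta$ be the branch curve, and write the generic fiber as $y^2=cf(x)$. Then $L=K[\alpha]$ with $f(\alpha)=0$, and $N(M^\times)=L^{\times2}$. If $g\in K[x]$ lifts $\ell$, then $\Cor_{L(x)/K(x)}(\ell,x-\alpha)$ and $(cf,g)-\beta(\divv(g))$ have the same residues on $\A^1_K$. They are equal by Lemma~\ref{lem:rigidity}. So $\gamma$ is the map of \cite{CV}, and $\mu$ is the map called $x-\alpha$ there. Under the hypotheses of \cite[Theorem I]{CV}, the group $\frakL_X$ equals their $\frakL_{c,\mathcal E}$, since both are the preimage of $\Br X$.
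\end{remark}

\begin{remark}
An Enriques surface in any characteristic has a genus one fibration whose fiber class is twice a primitive vector in the unimodular lattice of numerical classes \cite{CDL}. The generic fiber thus has a divisor of degree $2$, so the surface is birational to a double cover of $\PP^1\times\PP^1$. Theorems I and II therefore extend the application to Enriques surfaces in \cite{CV} to characteristic $2$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:presentation}]
Lemma~\ref{lem:lambda}, \eqref{eq:lambda} and Proposition~\ref{prop:vertical}(3) show that $\gamma(\frakL_X)\subseteq(\Br X)^\sigma$.

Let $\alpha\in(\Br X)^\sigma$. By Theorem~\ref{thm:reciprocity}, $\alpha$ lifts to a class $\beta\in\Br F$ with $\loc\beta=\rho(D)$ and $D\in I^\calN$. Lemmas~\ref{lem:horizontal} and~\ref{lem:rigidity}, applied to $\beta(D)-\beta$, give $\beta=\beta(D)$ and $\nu(D)=0$. Hence $\lambda(D)\in\frakL_X$ and $\gamma(\lambda(D))=\alpha$.

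We have $\gamma\circ\mu=0$ because $\beta$ vanishes on $\phi_*I(X)$. Conversely, let $\ell=\lambda(D)$ be any element of $\frakL$ with $\gamma(\ell)=0$. Then $\beta(D)=(\chi,g)$ for some $g\in F^\times$. By Lemma~\ref{lem:horizontal}, $g$ is a local norm at each horizontal component of $\Delta$. After dividing $g$ by a norm, we may assume that its image in $L^\times$ is $1$. Let $D'\in I(S)$ be obtained from $D-\divv(g)$ by deleting $\frakS$ and the vertical components. Then $\lambda(D')=\ell$. Lemma~\ref{lem:horizontal} also gives $\rho(D')=0$, so $D'\in\phi_*I(X)$ by \eqref{eq:rho}. Thus the kernel of $\gamma$ on all of $\frakL$ is the image of $\mu$. This proves exactness. As this kernel lies in $\frakL_X$, it also proves the statement about the preimage.

Finally, let $n=2$ and $\alpha\in\Br X$. The class $\Cor_{E/F}\alpha$ has trivial localizations by Lemma~\ref{lem:criterion}, so it lies in $\Br S=0$. Its image in $\Br E$ is $\alpha+\sigma\alpha$. Thus $\sigma$ acts on $\Br X$ as $-1$.
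\end{proof}

\section{Double planes and the dimension of $\Br X[2]$}\label{sec:planes}

Let $\phi\colon X\to\PP^2$ be a finite separable morphism of degree $2$ with $X$ smooth. Let $R$ be the ramification divisor and $\Delta$ the discriminant curve, so that $\Delta_X=2R$. We write $H$ for the class of a line and for each of its pullbacks. For local functions $u,a$ on $X$ we have $u-\sigma u\in\delta\OO_{\PP^2}$, and hence
\[
N(u+\delta a)=N(u)+\delta\big(a\,\sigma u-\sigma(a\,\sigma u)\big)-\delta^2N(a)\equiv N(u)\pmod{\delta^2}\,.
\]
So the norm factors through a map $N\colon\Div R\to\Div\Delta$, again with image $\calN$. On Picard groups it satisfies $N(H)=2H$.

\begin{thm}\label{thm:plane}
In every characteristic there is an exact sequence \eqref{eq:plane}, whose first map is restriction to $R$.
\end{thm}

In characteristic $2$ the surface $X$ has an equation $y^2+by=f$, with $b$ and $f$ forms of degrees $d$ and $2d$. Let $B$ be the curve $b=0$. Then $\Delta=2B$, and $R$ is the cover $y^2=f$ of $B$. If $B$ is smooth, then $df$ is a well defined section of $\omega_B(2d)$, and its zeros have even order.

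\begin{cor}\label{cor:dimension}
Let $p=2$. Suppose that $B$ is smooth and ordinary, and that $df$ is nonzero with all of its zeros of order $2$. Then
\[
\dim_{\F_2}\Br X[2]=3d(d-1)+2-\dim_{\F_2}(\Pic X/2\Pic X)\,.
\]
\end{cor}

\begin{remark}
For $d=1,2$ the right side is $2-2$ and $8-8$, as it must be for a quadric and a del Pezzo surface. For $d=3$ it is $20-\operatorname{rank}\NS X$, the value that crystalline theory gives for an ordinary K3 surface. In characteristic different from $2$, the term $3d(d-1)+2$ is replaced by $(2d-1)(2d-2)+2$; see \cite{CV}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:dimension}]
The section $df$ has $m=3d(d-1)/2$ zeros $s_1,\dots,s_m$, and $R$ is smooth away from them. At $s_i$, after translating $y$, we can choose formal coordinates $(u_i,b)$ on $\PP^2$ such that
\[
f\equiv u_i^3+b(\epsilon_i+\epsilon_i'u_i+\cdots)\pmod{b^2}\,.
\]
Here $\epsilon_i\ne0$ because $X$ is smooth. So $R$ has an ordinary cusp above $s_i$. Let $\tilde R$ be the normalization of $R$. The kernel of $\Pic R\to\Pic\tilde R$ is $k^m$, the point $(t_i)$ corresponding to the divisor with local equations $1+t_iy/u_i$ at the cusps. The kernel of $\Pic\Delta\to\Pic B$ is $\HH^1(B,\OO(-d))$, which also has dimension $m$ by Riemann--Roch.

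The map $\tilde R\to B$ is purely inseparable of degree $2$, so its norm $\Pic\tilde R\to\Pic B$ is bijective. Hence $N\colon\Pic R\to\Pic\Delta$ has the same kernel and cokernel as the induced map $k^m\to\HH^1(B,\OO(-d))$. We have
\[
N(1+t_iy/u_i)=1+t_ib/u_i+t_i^2f/u_i^2\,.
\]
On dividing by the unit $1+t_i^2u_i$, we see that up to a unit of $\Delta$ this equals
\[
1+b\left(\frac{\epsilon_it_i^2}{u_i^2}+\frac{t_i+\epsilon_i't_i^2+\epsilon_it_i^4}{u_i}\right).
\]
So the image of $(t_i)$ is the sum of the classes of these polar parts.

A section $g$ of $\OO_B(-d)(s_1+\dots+s_m)$ gives a regular exact differential $d(g^2f)=g^2df$. As $B$ is ordinary, $g=0$. The classes of the $m$ simple poles $1/u_i$ therefore form a basis of $\HH^1(B,\OO(-d))$. In this basis our map has the form
\[
(t_i)\longmapsto\Big(\epsilon_it_i^4+\sum_jc_{ij}t_j^2+t_i\Big)_i\,.
\]
It is finite and \'etale of degree $4^m$. Thus $N\colon\Pic R\to\Pic\Delta$ is surjective with kernel of order $4^m$. Since $N(H)=2H$, the middle term of \eqref{eq:plane} has order $2^{2m+1}$. Finally, $H\notin2\Pic X$ because $H^2=2$. The formula follows.
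\end{proof}

\begin{lemma}\label{lem:injective}
The map $N\colon\Div R\to\Div\Delta$ is injective.
\end{lemma}
\begin{proof}
Let $s\in\Delta$. Let $h\in E_s^\times$ be a unit at the generic points of $R$, and suppose that $N(h)$ restricts to a unit of $\OO^h_{\Delta,s}$. We must show that $h$ restricts to a unit on $R$. Write $N(h)=ug$ with $u$ a unit of $\OO^h_{\PP^2,s}$ and $g\equiv1$. The class $(\chi,g)=-(\chi,u)$ has trivial localization along $\Delta$ by the first expression, and elsewhere by the second. So it vanishes, and $g=N(h')$ for some $h'\in E_s^\times$.

By Lemma~\ref{lem:modulus} and Hilbert's Theorem 90, in the henselization at each branch of $R$ the function $h'$ is $a/\sigma a$ times an element congruent to $1$ modulo $\delta$. Approximating these elements $a$, we may choose $h'$ so that it restricts to $1$ on $R$. After replacing $h$ by $h/h'$, we have $N(h)=u$.

Now $\phi_*\divv(h)=0$, so $\divv(h)=Z-\sigma Z$ for a divisor $Z$. The components of $R$ are fixed by $\sigma$, so we may assume that none of them occurs in $Z$. As $X$ is smooth, $Z=\divv(a)$ for some $a\in E_s^\times$. Thus $h$ is a unit times $a/\sigma a$, and $a/\sigma a$ restricts to $1$ on $R$.
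\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Blow up $\PP^2$ at a point outside $\Delta$ to obtain a surface ruled over $\PP^1$. For $D\in I^\calN$, Proposition~\ref{prop:vertical} applied to the strict transform gives $\nu(D)=0$, and with Lemma~\ref{lem:horizontal} it gives $\rho(D)=\loc\beta(D)$. So $o\circ\rho=0$ on $\PP^2$. Theorems~\ref{thm:reciprocity} and~\ref{thm:presentation} now give
\[
\Br X[2]\cong I^\calN/\big(P(\PP^2)+\phi_*I(X)\big)\,.
\]

Let $\calK$ be the middle term of \eqref{eq:plane}. By Lemma~\ref{lem:injective}, each $D\in I^\calN$ determines a unique $z\in\Div R$ with $N(z)=D|_\Delta$. This defines a homomorphism $I^\calN\to\calK$. It is surjective because rational functions on $\Delta$ lift to $\PP^2$. It kills $P(\PP^2)$ and sends $\phi_*Z$ to $Z|_R$. Suppose that the class of $z$ comes from $\Pic X$. Lifting a rational function on $R$, we can write $z=Z|_R$ with $Z\in I(X)$. Then $(D-\phi_*Z)|_\Delta=0$. So $D-\phi_*Z$ has degree zero and is the divisor of a function whose restriction to $\Delta$ lies in $\HH^0(\Delta,\OO_\Delta)^\times=k^\times$. Hence $D-\phi_*Z\in P(\PP^2)$. This identifies $\Br X[2]$ with the cokernel of $\Pic X\to\calK$.

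It remains to find the kernel of $\Pic X\to\calK$. As $\sigma$ is the identity on $R$, the class $2Z|_R=(Z+\sigma Z)|_R$ is a multiple of $H$. So the kernel contains $\Z H+2\Pic X$. Conversely, modulo $\Z H$, a class in the kernel is represented by $Z\in I(X)$ with $Z|_R=0$. As above, $\phi_*Z=\divv(g)$ with $g\equiv1$. By \eqref{eq:rho} we have $(\chi,g)\in\Br\PP^2=0$, so $g=N(h)$ for some $h\in E^\times$. Then $Z-\divv(h)$ has zero pushforward, so it has the form $Z'-\sigma Z'=2Z'-\phi^*\phi_*Z'$. Its class lies in $\Z H+2\Pic X$.
\end{proof}

\section{The Brauer group of an inseparable cover}\label{sec:inseparable}

In this section $E/F$ is purely inseparable of degree $p$, and $S$ is any smooth projective surface with $\Br S=0$.

\subsection{The algebras}
Put $F'=F^{1/p}$, and let $S'$ be the surface with structure sheaf $\OO_S^{1/p}$. It is isomorphic to $S$ as a scheme. We have $F\subset E\subset F'$ and $[F':E]=p$. We identify the underlying spaces of $S$, $Y$ and $S'$.

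The vector fields on $S'$ that kill $E$ form a saturated invertible subsheaf of the tangent sheaf. Let $\calA$ be its dual. We write $\partial$ for a local generator of the subsheaf and $e$ for the dual generator of $\calA$. The zeros of the fields $\partial$ form a finite set $\Sigma$. We have $\partial^p=c\partial$, and $c\in\OO_Y$ because $\partial$ commutes with $\partial^p$. The sections $e^p$ of $\calA^{\otimes p}$ generate an invertible $\OO_Y$-module $\calB$. For $h\in F'^\times$, put $\dlog h=(\partial h/h)e$.

Let $F'[\xi;\partial]$ be the ring of differential polynomials, in which $\xi h-h\xi=\partial h$. Its center is $E[\xi^p-c\xi]$. To a rational section $\omega=ae^p$ of $\calB$ we attach the central simple $E$-algebra
\[
\gamma(\omega)=F'[\xi;\partial]/(\xi^p-c\xi-a)\,.
\]
If $\partial$ and $\xi$ are multiplied by $h$, the central element $\xi^p-c\xi$ is multiplied by $h^p$, as one sees from its leading and constant terms. So $\gamma(\omega)$ does not depend on $\partial$. In particular, let $F'=E(u')$ and $u=u'^p$. Scaling $\partial$ so that $\partial u'=u'$, we find
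\begin{equation}\label{eq:symbol}
\gamma\big(a(\dlog u')^p\big)=[a,u)\,,
\end{equation}
the cyclic algebra with relations $\xi^p-\xi=a$, $u'^p=u$ and $\xi u'=u'(\xi+1)$. Hence $\gamma$ is additive. By Albert's theorem \cite[\S9.1]{GS}, its image is the kernel of $\Br E\to\Br F'$.

The algebra $\gamma(\omega)$ is split exactly when it has a module of dimension one over $F'$. On such a module $\xi$ acts as $\partial+r$ for some $r\in F'$. Jacobson's formula gives $(\partial+r)^p=\partial^p+r^p+\partial^{p-1}r$. Accordingly we define $\wp\colon\calA\to\calB$ by
\[
\wp(\eta)=\eta^p+\tau(\eta)\,,\qquad\tau(re)=(\partial^{p-1}r-cr)e^p\,.
\]
The scaling rule above shows that $\wp$ is independent of $\partial$. The map $\tau$ is $\OO_Y$-linear. Since a split algebra has a unique simple module, we recover two classical facts about rational sections \cite{Hoc}:
\begin{equation}\label{eq:Jacobson}
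\ker\gamma=\operatorname{im}\wp\,,\qquad\ker\wp=\dlog F'^\times\,.
\end{equation}
They remain true when $F$ is replaced by a separable algebraic extension. For a closed point $s$, we write $\calA^h_s$ and $\calB^h_s$ for the henselized stalks.

\begin{lemma}\label{lem:wp}
The map $\wp$ is surjective on strictly henselian stalks at all points outside $\Sigma$. For each $s\in\Sigma$ there is an ideal $J_s\subseteq\OO_{Y,s}$ of finite colength with $J_s\calB^h_s\subseteq\wp(\calA^h_s)$. If $c(s)\ne0$, we may take $J_s=\OO_{Y,s}$.
\end{lemma}
\begin{proof}
Let $\eta$ be a local section of $\calA$, with $\tau(\eta)=je^p$ and $\eta^p=j'e^p$. For a function $a$ on $Y$,
\[
\wp(ja\eta)=j^2(a+j^{p-2}j'a^p)e^p\,.
\]
Over a strictly henselian ring the bracket takes all values, so the image of $\wp$ contains $j^2\calB$. Outside $\Sigma$ we can scale $\partial$ so that $\partial u'=1$ for some local function $u'$. Then $c=0$ and $\tau(u'^{p-1}e)=-e^p$, so $\tau$ and $\wp$ are surjective there. At $s\in\Sigma$ the elements $j$ therefore form an ideal of finite colength, and we let $J_s$ be generated by their squares. The last claim holds because $\tau(e)=-ce^p$.
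\end{proof}

\subsection{The presentation}
Fix an effective divisor $D$ on $S'$, disjoint from $\Sigma$, with $\HH^1(S',\calA(D))=0$. A general, sufficiently ample divisor will do. Let $\frakM$ be the group of rational sections $\omega$ of $\calB$ that satisfy the following conditions.
\begin{enumerate}
\item[(a)] There is $\bar\eta\in\HH^0(S',\calA(D)/\calA)$ such that $\omega-\wp(\eta)$ is regular for each local section $\eta$ of $\calA(D)$ lifting $\bar\eta$.
\item[(b)] For each $s\in\Sigma$, the image of $\omega$ in $\calB_s/J_s\calB_s$ lies in $\wp(\calA_s/J_s\calA_s)$.
\end{enumerate}
Let $D_Y$ be the Cartier divisor on $Y$ defined by the $p$th powers of the local equations of $D$. Since $\tau$ is $\OO_Y$-linear, $\wp$ maps $\calA(D)$ into $\calB(D_Y)$. So $\frakM\subseteq\HH^0(Y,\calB(D_Y))$. Conditions (a) and (b) involve only finite-dimensional vector spaces, and $\wp$ is the sum of a linear and a $p$-linear map. Hence $\frakM$ is the image of a homomorphism of algebraic groups, and so is a closed subgroup of a vector group. We define
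\[
\frakL_X=\frakM/\wp\big(\HH^0(S',\calA(D))\big)\,.
\]

Let $\calP$ be the sheaf of polar parts of $\calA$, that is, the quotient of the sheaf of rational sections by $\calA$. A divisor $\Gamma$ on $S'$ gives a global section $\dlog\Gamma$ of $\calP$ through its local equations. Since $\HH^1(S',\calA(D))=0$, there is a rational section $\eta_\Gamma$ of $\calA$ with $\eta_\Gamma\equiv\dlog\Gamma$ modulo $\calA(D)$. It is unique modulo $\HH^0(S',\calA(D))$. The following statement contains Theorem II, as $\NS S'\cong\NS S$.

\begin{thm}\label{thm:inseparable}
The maps $\Gamma\mapsto\wp(\eta_\Gamma)$ and $\gamma$ give an exact sequence
\[
\frac{\NS S'}{p\NS S'}\To\frakL_X\stackrel{\gamma}{\To}\Br X\To0\,.
\]
\end{thm}

\begin{cor}\label{cor:Zariski}
Let $f(x,y)$ be the dehomogenization of a form of degree $pd$ whose differential, a section of $\Omega^1_{\PP^2}(pd)$, has finite and reduced zero scheme. Name the variables so that $f_y\ne0$. Let $X$ be a smooth projective model of $z^p=f(x,y)$. Then $\Br X$ consists exactly of the classes
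\[
\left[\frac{xg}{f_y},\,x\right),\qquad g=\sum_{i=0}^{p-1}g_i(x,y)z^i\,,\quad\deg g_i\le(p-i)d-3\,.
\]
This identifies $\Br X$ with the $k$-points of a vector group of dimension $\sum_{j=1}^{p-1}\binom{jd-1}{2}$.
\end{cor}

By a theorem of Shimada \cite{Shi}, every supersingular K3 surface in characteristic $2$ is of this form with $d=3$.

\begin{proof}[Proof of Corollary~\ref{cor:Zariski}]
Here $S'$ is the plane with coordinates $x'=x^{1/p}$ and $y'=y^{1/p}$. We have $z=f'(x',y')$, where $f'$ is obtained by taking $p$th roots of the coefficients of $f$. The field
\[
\partial=f'_{y'}\frac{\partial}{\partial x'}-f'_{x'}\frac{\partial}{\partial y'}
\]
kills $E$. It corresponds to $df'$ under the isomorphism $\Omega^1(pd)\cong T_{\PP^2}(pd-3)$. Since $df'$ has isolated zeros, $\calA=\OO_{S'}(pd-3)$ and $\calB=\OO_Y(pd-3)$. So we may take $D=0$.

At $s\in\Sigma$, the field $\partial$ acts on $\mm_s/\mm_s^2$ by an invertible matrix $Q$, because the zero scheme is reduced. From $Q^p=c(s)Q$ we get $c(s)\ne0$. Thus (b) is vacuous and $\frakM=\HH^0(Y,\calB)$. The hypersurface $z^p=f$ over $\PP^2$ has isolated singularities, so it is normal and equals $Y$. Hence $\frakM$ consists of the sections $ge^p$ with $g$ as in the statement. We have $e^p=(x/f_y)(\dlog x')^p$, so \eqref{eq:symbol} gives the stated algebras.

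The kernel of $\wp$ on $\HH^0(S',\calA)$ is finite. Indeed, let $\eta_1,\dots,\eta_r$ be elements of the kernel that form a basis of its $k$-span. Then $\wp(\sum t_i\eta_i)=\sum(t_i^p-t_i)\eta_i^p$, which vanishes only if all $t_i$ lie in $\F_p$. By the theorem, $\Br X$ is the quotient of $\HH^0(Y,\calB)$ by a closed subgroup of dimension $h^0(\calA)$. This quotient is a vector group of dimension $h^0(\calB)-h^0(\calA)=\sum_{j=1}^{p-1}h^0(\PP^2,\OO(jd-3))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inseparable}]
By Lemma~\ref{lem:wp}, conditions (a) and (b) together are equivalent to the following.
\begin{itemize}
\item[$(*)$] There is $\bar\eta\in\HH^0(S',\calA(D)/\calA)$ such that, for each closed point $s$, we have $\omega=\wp(\eta_s)$ for some lift $\eta_s\in\calA(D)^h_s$ of $\bar\eta$.
\end{itemize}

\emph{The algebras are unramified.} Let $\omega\in\frakM$. By $(*)$, the algebra $\gamma(\omega)$ is split by every $E_s$. Let $v\in S^{(1)}$. To show that it is split by $E_v$, we may assume by (a) that $\omega$ is regular at $v$. Choose a unit $u'$ at $v$ such that $\partial u'$ is also a unit. Then \eqref{eq:symbol} gives $\gamma(\omega)=[a,u)$ with $a$ regular and $u$ a unit at $v$. This class lies in $\Br\OO^h_{Y,v}=0$. By Lemma~\ref{lem:criterion}, $\gamma(\omega)\in\Br X$.

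\emph{Surjectivity.} Let $\alpha\in\Br X$. Its image in $\Br F'$ has trivial localizations, so it lies in $\Br S'=0$. Hence $\alpha=\gamma(\omega)$ for a rational section $\omega$ of $\calB$. At each of the finitely many poles $v$ of $\omega$, use Lemma~\ref{lem:criterion} and \eqref{eq:Jacobson} to write $\omega=\wp(\eta_v)$ with $\eta_v$ defined over $F'_v$. Polar parts do not change under henselization, so $\eta_v$ has a polar part $\bar\eta_v\in\calP_v$. At every other $v$, Lemma~\ref{lem:wp} gives a regular solution $\eta_v$ over the strict henselization, and we put $\bar\eta_v=0$.

Let $s$ be a closed point. By Lemma~\ref{lem:criterion} again, $\omega=\wp(\eta_s)$ with $\eta_s$ defined over $F'_s$. Let $v'$ be a height one prime of $\OO^h_{S',s}$, lying over $v$. Applying \eqref{eq:Jacobson} to $\eta_s-\eta_v$ over the strict henselization at $v'$, we see that $\eta_s$ has polar part $\bar\eta_v+m_{v'}\dlog\pi_{v'}$ there, for some integer $m_{v'}$. We may take $m_{v'}=0$ for almost all $v'$. The ring $\OO^h_{S',s}$ is factorial, so there is a function $h$ with divisor $\sum m_{v'}v'$. Replace $\eta_s$ by $\eta_s-\dlog h$. Then $\eta_s$ has polar part $\bar\eta_v$ at every $v'$.

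The sheaf $\calP$ is a quasi-coherent subsheaf of the direct sum over $v$ of the pushforwards of its stalks $\calP_v$. Membership in this subsheaf can be tested after the faithfully flat extensions $\OO_{S',s}\to\OO^h_{S',s}$. So the previous paragraph shows that $(\bar\eta_v)$ is a global section $\bar\eta$ of $\calP$. Since $\HH^1(S',\calA(D))=0$, there is a rational section $\eta$ of $\calA$ congruent to $\bar\eta$ modulo $\calA(D)$. Then $\omega-\wp(\eta)$ satisfies $(*)$, with the local sections $\eta_s-\eta$. It still represents $\alpha$.

\emph{The relations.} Let $\Gamma$ be a divisor on $S'$ with local equations $h_s$. Then $\wp(\eta_\Gamma)$ satisfies $(*)$ with $\eta_s=\eta_\Gamma-\dlog h_s$, and it is killed by $\gamma$. If $\Gamma=\divv(h)$, we may take $\eta_\Gamma=\dlog h$, so that $\wp(\eta_\Gamma)=0$. We obtain a homomorphism $\Pic S'\to\frakL_X$. It factors through $\NS S'/p\NS S'$, because $\Pic^0S'$ is divisible and $\frakL_X$ is killed by $p$.

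Conversely, let $\omega\in\frakM$ with $\gamma(\omega)=0$, and let $\bar\eta$ and $\eta_s$ be as in $(*)$. By \eqref{eq:Jacobson}, $\omega=\wp(\eta)$ for a rational section $\eta$, and each $\eta-\eta_s$ is a logarithmic derivative. So at every $v$ the section $\eta-\bar\eta$ of $\calP$ is an integer multiple of $\dlog\pi_v$. Hence $\eta-\bar\eta=\dlog\Gamma$ for a divisor $\Gamma$ on $S'$. We may then take $\eta_\Gamma=\eta$, and $\omega=\wp(\eta_\Gamma)$.
\end{proof}

\end{document}
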